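\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{num}[thm]{}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\Aff}{\mathbb A}
\newcommand{\Zl}{\ZZ_\ell}
\newcommand{\Ql}{\QQ_\ell}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\KH}{\mathrm{KH}}
\newcommand{\cl}{\mathrm{cl}}
\DeclareMathOperator{\Hom}{Hom}

\title{Gysin triangles and one-cycles over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14C25, 14F42, 14G15, 19E15}
\keywords{Gysin triangle, one-cycles, Bass conjecture, monodromy}

\begin{document}

\begin{abstract}
The conjectures of Tate and Beilinson describe motives over a finite field
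with rational coefficients. We show that they also control one-cycles
integrally, away from the characteristic $p$. We first prove, without any
conjecture, that a one-cycle with trivial $\ell$-adic class comes from such a
cycle on a threefold, up to a factor prime to $\ell$. We deduce that the two
conjectures imply the finite generation conjecture of Bass over $\ZZ[1/p]$ for
one-cycles in every dimension, and for all of motivic cohomology and $K$-theory
in dimension at most four. Over $\bar\FF_p$, they imply that the higher Chow
groups of one-cycles with finite coefficients of a smooth projective variety
are \'etale cohomology groups. In particular, unramified cohomology of top
degree then vanishes in every dimension at least three.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Notations}

Throughout, $\FF$ is a finite field of characteristic $p$ with algebraic
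closure $k$. The letter $\ell$ denotes a prime different from $p$, and
$\Lambda=\Ql/\Zl$. Schemes are separated and of finite type over $\FF$ or $k$.
For $X$ over $\FF$, we put $\bar X=X\otimes_\FF k$. We write $H^*$ for \'etale
cohomology and $H^*_M$ for motivic cohomology. If $X/\FF$ is smooth of
dimension $d$, we have the cycle map
$$\cl:\CH_1(X)\rightarrow H^{2d-2}(X,\Zl(d-1)).$$
The $\ell$-primary torsion of an abelian group $A$ is $A\{\ell\}$.
A \emph{node} is a nondegenerate quadratic singularity.

Let $B/\FF$ be smooth and connected. A \emph{Frobenius element} of $\pi_1(B)$
is a conjugate of the Frobenius at a closed point. These elements are dense,
by the theorem of Chebotarev.

\section{Introduction}

Bass \cite{Bas} asked whether the $K$-groups of a regular ring of finite type
over $\ZZ$ are finitely generated. The same is expected of motivic cohomology.
Over a finite field, this is known for divisors, for zero-cycles \cite{KaS},
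and for the torsion in codimension two \cite{CSS}. In each case the reason is
that torsion cycles are detected by \'etale cohomology.

The first case outside this list is that of one-cycles on a fourfold. Over the
complex numbers, their $\ell$-torsion can be infinite \cite{Sch3}. Over a
finite field, the standard rational conjectures bound the exponent of the
torsion \cite{Kah}, but this says nothing about its size.

In this article we bound its size. Our tool is the Gysin triangle, in the form
studied by D\'eglise \cite{Deg}. We apply it to a hypersurface which is
\emph{chosen} by the theorem of Chebotarev, so that Frobenius acts on the
triangle in a prescribed way.

\subsection{The conjectural framework}

We consider the following statements, for all smooth projective varieties $X$
over finite fields of characteristic $p$.
\begin{enumerate}
\item[(T)] (Tate) For all $n$ and $\ell$, the Galois invariants of
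$H^{2n}(\bar X,\Ql(n))$ are spanned by classes of cycles on $X$.
\item[(B)] (Beilinson) A numerically trivial cycle is torsion in $\CH^*(X)$.
\item[(B$_3$)] Statement (B) holds for one-cycles on threefolds.
\end{enumerate}
None of them involves torsion.

\subsection{Central results}

The first result is unconditional.

\smallskip
\noindent(\textbf{th.~\ref{th:threefold}})
\emph{Let $X/\FF$ be smooth projective of dimension at least $3$, and let
$z\in\CH_1(X)$ satisfy $\cl(z)=0$. There exist a smooth projective threefold
$Y$, a morphism $g:Y\rightarrow X$ and $y\in\CH_1(Y)$ such that $\cl(y)=0$ and
$g_*y=ez$ with $e$ prime to $\ell$.}

\smallskip
It leads to two finiteness theorems.

\smallskip
\noindent(\textbf{th.~\ref{th:onecycles}})
\emph{Assume \emph{(B$_3$)}. For $X/\FF$ smooth projective of any dimension,
$\cl$ is injective on $\CH_1(X)\otimes\Zl$. For any $\FF$-scheme $X$, the
$\ZZ[1/p]$-module $\CH_1(X)[1/p]$ is finitely generated.}

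\smallskip
\noindent(\textbf{th.~\ref{th:bass}})
\emph{Assume \emph{(T)} and \emph{(B)}. For any $\FF$-scheme $X$ of dimension
at most $4$, all the $\ZZ[1/p]$-modules $\CH_r(X,j)[1/p]$ and $K'_j(X)[1/p]$
are finitely generated.}

\smallskip
Over $k$, we determine the whole theory of one-cycles with finite coefficients.

\smallskip
\noindent(\textbf{th.~\ref{th:weightone}})
\emph{Assume \emph{(T)} and \emph{(B)}. For $X/k$ smooth projective of
dimension $d$, the map
$$\CH_1(X,j;\ZZ/\ell^\nu)\rightarrow H^{2d-2-j}(X,\ZZ/\ell^\nu(d-1))$$
is bijective for $j\geq1$ and injective for $j=0$.}

\smallskip
This contains a theorem of Roitman type for one-cycles, and the vanishing of
$H^d_{nr}(X,\ZZ/\ell^\nu)$ for $d\geq3$ (\textbf{cor.~\ref{cor:roitman}}).
It also implies that an integral class of degree at least $3$ becomes
infinitely $\ell$-divisible at the generic point
(\textbf{cor.~\ref{cor:generic}}). The latter property fails in characteristic
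zero, by the work of Bloch and Esnault \cite{BE}.

The conjecture of Bass itself is not settled here. The finiteness theorems are
conditional, they invert $p$, and they do not reach two-cycles on fivefolds.

\subsection{Outline of the work}

Section 2 collects the known results that we use. In section 3, we let a
threefold move among the hypersurfaces of a fourfold which contain a given
one-cycle. The trivializations of the class of this cycle form an affine
space. The main point (prop.~\ref{prop:translation}) is that the monodromy
contains \emph{all} translations of this space, integrally and for every
$\ell$. Section 4 deduces the finiteness theorems. Section 5 is independent of
sections 3 and 4. There we argue by induction on the dimension, using
congruences between the middle cohomology of a variety and that of its
hyperplane sections (prop.~\ref{prop:congruence}).

\subsection{Final commentary}

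The closest work is that of Schoen \cite{Sch1,Sch2}. He introduced the use of
monodromy and of the theorem of Chebotarev to produce one-cycles over $k$ from
the Tate conjecture for surfaces. His results are surjectivity statements. The
threefold case of theorem \ref{th:weightone} rests on his theorem and on his
idea of forcing a Tate class by parity. Over finite fields, the corresponding
question on threefolds was raised by Colliot-Th\'el\`ene and Kahn \cite{CTK};
see \cite{TX} for rationally connected varieties. What is added here concerns
dimension four and beyond.

Following Soul\'e \cite{Sou}, Geisser \cite{Gei} and Kahn \cite{Kah} drew from
(T) and (B) the structure of motivic cohomology up to torsion of bounded
exponent, and finite generation in codimension two. Theorem
\ref{th:weightone} is a geometric analogue in weight one of the conjecture of
Kato, proved away from $p$ by Kerz and Saito \cite{KeS}. The induction with a
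normal crossing divisor and an ample component is borrowed from Jannsen and
Saito \cite{JS}.

\section{The general setting}

\subsection{Known results}

\begin{num}\label{known}
Besides Lefschetz theory \cite{SGA7,Del}, we use the following theorems.
\begin{enumerate}
\item[(a)] (Rost, Voevodsky \cite{Voe}) For $X$ smooth over a field, the map
from $H^m_M(X,\ZZ/\ell^\nu(n))$ to $H^m(X,\ZZ/\ell^\nu(n))$ is bijective for
$m\leq n$ and injective for $m=n+1$.
\item[(b)] (Gabber \cite{IT}) Let $X$ be integral and projective, and let
$Z\neq X$ be closed. There is an alteration $X'\rightarrow X$ of degree prime
to $\ell$, with $X'$ smooth projective, such that the preimage of $Z$ is the
support of a strict normal crossing divisor.
\item[(c)] (\cite{CSS}) Let $X/\FF$ be smooth projective. Then
$\CH^2(X)\{\ell\}$ injects into $H^4(X,\Zl(2))$. For every $n$, the torsion of
$H^{2n}(X,\Zl(n))$ is finite, and it is zero for almost all $\ell$.
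\item[(d)] (Kerz, Saito \cite{KeS}) For $X/\FF$ smooth projective and
$n\geq\dim X$, the groups $H^m_M(X,\ZZ/\ell(n))$ are finite.
\item[(e)] (Schoen \cite{Sch1}) Assume (T) for surfaces. For $X/\FF$ smooth
projective of dimension $d$, every class in $H^{2d-2}(\bar X,\Zl(d-1))$ fixed
by an open subgroup of the Galois group comes from $\CH_1(\bar X)\otimes\Zl$.
\end{enumerate}
\end{num}

\subsection{Homology in weight one}

\begin{num}
We work in the category of motives over $k$ with coefficients in $\ZZ[1/p]$
(cf.\ \cite{Kel,CD1}). Let $R$ be $\Lambda$ or $\ZZ/\ell^\nu$. For a geometric
motive $A$, put
$$C_i(A,R)=\Hom(\ZZ(1)[i],A\otimes R).$$
Let $H_i(A,R)$ be the same group computed in \'etale motives \cite{CD2}, and
let $\rho_i:C_i\rightarrow H_i$ be the natural map. When $A$ is the motive with
compact support $M^c(X)$, we write $X$ for $A$. Thus
$C_i(X,R)=\CH_1(X,i-2;R)$, which is zero for $i\leq1$, and $H_i(X,R)$ is
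\'etale Borel--Moore homology. For $X$ smooth of dimension $d$, the latter is
$H^{2d-i}(X,R(d-1))$.

The residue field of a point of dimension $a$ has cohomological dimension at
most $a$. So \ref{known}(a) and the niveau filtration give an exact sequence
\begin{equation}\label{eq:kato}
\KH_{i+1}(X,R)\rightarrow C_i(X,R)\xrightarrow{\rho_i}H_i(X,R)
\rightarrow\KH_i(X,R)\rightarrow C_{i-1}(X,R),
\end{equation}
where $\KH_*(X,R)$ is the homology of the complex whose term of degree $a$ is
$\bigoplus_{\dim x=a}H^a(\kappa(x),R(a-1))$.
In particular, $\rho_i$ is injective for $i\geq\dim X$.

Suppose that $X$ is smooth and connected of dimension $d$, with function field
$K$. Then $\KH_d(X,R)$ is the unramified subgroup of $H^d(K,R(d-1))$. For
$i\leq d$, every class in $C_i(X,R)$ vanishes on a dense open subset, because
$H^m_M(K,R(d-1))=0$ for $m\geq d$.
\end{num}

\begin{num}\label{semisimple}
Assume (T) and (B). Rational Chow motives over $\FF$ or $k$ then form a
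semisimple abelian category \cite{Jan}. Moreover, the conjecture of Parshin
holds \cite{Gei}: for two such motives, $\Hom(A,A'[i])=0$ when $i\neq0$. By
\ref{known}(b), Chow motives generate the rational geometric motives. Hence
each of the latter is a sum of shifted Chow motives, and every morphism between
them is split. Consequently, for any morphism $f:A\rightarrow A'$ of integral
geometric motives, there exist $g:A'\rightarrow A$ and an integer $N>0$ with
$fgf=Nf$.
\end{num}

\begin{lm}\label{lm:divisible}
Assume \emph{(T)} and \emph{(B)}. Let $f:A\rightarrow A'$ be a morphism of
geometric motives over $k$, and suppose that $\rho_i$ is injective on
$C_i(A,\Lambda)$. If $\Delta\subset C_i(A,\Lambda)$ is a divisible subgroup
such that $\rho_if(\Delta)=0$, then $f(\Delta)=0$.
\end{lm}
\begin{proof}
Choose $g$ and $N$ as above. We have $\rho_igf(\Delta)=0$, so $gf(\Delta)=0$.
Therefore $f(\Delta)=Nf(\Delta)=fgf(\Delta)=0$.
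\end{proof}

\section{Reduction of one-cycles to threefolds}

\subsection{Crossing Gysin triangles}

\begin{num}\label{setup}
Let $X/\FF$ be smooth, projective and geometrically connected of dimension $4$.
Let $Z\subset X$ be a smooth curve, possibly disconnected, with ideal $I$. Fix
a large integer $m$. Let $\mathcal P$ be the linear system defined by $I(m)$,
and let $B\subset\mathcal P$ be the open subset of smooth members.

Let $H$ be the member over a geometric point of $B$. The Gysin triangles of
$\bar Z\subset H\subset\bar X$ are compatible (cf.\ \cite[\S4.3]{Deg}). They
give a commutative diagram of $\pi_1(B)$-modules with exact rows:
$$
\begin{array}{ccccccc}
0&\rightarrow&H^3(H,\Zl(2))&\rightarrow&H^3(H-\bar Z,\Zl(2))
 &\xrightarrow{\partial}&H^0(\bar Z,\Zl)\\[2pt]
&&\downarrow&&\downarrow{\scriptstyle\gamma}&&\|\\[2pt]
0&\rightarrow&H^5(\bar X,\Zl(3))&\rightarrow&H^5(\bar X-\bar Z,\Zl(3))
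 &\xrightarrow{\partial}&H^0(\bar Z,\Zl).
\end{array}
$$
The map $\gamma$ is surjective, since $\bar X-H$ is affine of dimension $4$.
The two vertical arrows have the same kernel, which we denote by $V$.

We shall use that vanishing cycles of isolated singularities commute with
base change, over a base of any dimension \cite[6.1]{Org}.
\end{num}

\begin{lm}\label{lm:vanishing}
Consider the members of $\mathcal P$ whose only singularity is a node outside
$Z$. Their vanishing cycles are conjugate up to sign under $\pi_1(\bar B)$, and
they generate $V$.
\end{lm}
\begin{proof}
These members are parametrized by an open subset of a projective bundle over
$\bar X-\bar Z$, which is irreducible. By base change, each of their vanishing
cycles is a vanishing cycle at the generic point of this locus. The first
assertion follows.

As $m$ is large, the sections of $I(m)$ generate the rank $3$ bundle
$(I/I^2)(m)$. Outside $Z$, they generate $2$-jets at a point and $1$-jets at a
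pair of points. So the remaining singular members have codimension at least
$2$ in $\mathcal P$, and two general members meet in a smooth surface $\Sigma$.
A general pencil in $\mathcal P$ is thus a Lefschetz pencil
$f:\hat X\rightarrow\PP^1_k$, where $\hat X$ is the blow-up of $\bar X$ along
$\Sigma$.

By Poincar\'e duality, it remains to show that a class $a\in H^3(H,\Lambda)$
orthogonal to all vanishing cycles comes from $\bar X$. Such a class is a
global section of $R^3f_*\Lambda$. The sheaf $R^2f_*\Lambda$ is constant, and
$H^2(\PP^1_k,R^2f_*\Lambda)$ injects into $H^4(\hat X,\Lambda)$: restrict to
$\Sigma\times\PP^1$ and use weak Lefschetz for $\Sigma\subset H$. By the Leray
spectral sequence, $a$ comes from
$H^3(\hat X,\Lambda)=H^3(\bar X,\Lambda)\oplus H^1(\Sigma,\Lambda(-1))$.
Finally $H^1(\Sigma,\Lambda)=H^1(\bar X,\Lambda)$, so the second summand
restricts to $H$ through the product with the class of $H$ in $\bar X$.
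\end{proof}

\subsection{Translations}

\begin{prop}\label{prop:translation}
Let $\xi\in H^5(\bar X-\bar Z,\Zl(3))$ have residue $1$ along some connected
component $C$ of $\bar Z$. Put $A=\gamma^{-1}(\xi)$, a torsor under $V$. Then
every translation of $A$ is induced by an element of $\pi_1(\bar B)$.
\end{prop}
\begin{proof}
The translations so induced form a closed subgroup of $V$ which is stable under
monodromy. By lemma \ref{lm:vanishing}, it suffices to show that it contains
one vanishing cycle. For this we let $H$ acquire a node \emph{on} $C$.

\emph{The local model.}
Choose $c\in C(k)$ and parameters $s,y_1,y_2,y_3$ of $\bar X$ at $c$ with
$I=(y_1,y_2,y_3)$. Choose sections $F_0,F_2,F_3$ of $I(m)$ which are congruent
to $y_1s+y_2y_3$, $y_2$, $y_3$ modulo $I\mathfrak m_c^2$. By Bertini, we may
assume that $c$ is the only singular point of $F_0=0$. Consider the family of
hypersurfaces
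$$F=F_0+b_0F_2+a_0F_3=0$$
over the strict henselization $S$ of $\Aff^2_k$ at $a_0=b_0=0$.

The Morse lemma with parameters, applied in the variables $y_1,s$, gives new
henselian coordinates $y,s$ at $c$ such that $F=ys+F'(y_2,y_3,a_0,b_0)$. Here
$F'$ is the critical value. On $y_2=y_3=0$, the function $F$ is divisible by
$y_1$. Hence $F'$ vanishes there, and $C$ is given by $y=y_2=y_3=0$. A second
application gives $F'=uv-\theta(a_0,b_0)$, where $u$ and $v$ have linear parts
$y_2+a_0$ and $y_3+b_0$. Both steps are valid for $p=2$, as the quadratic forms
are hyperbolic. Let $a,b$ be the values of $u,v$ at $y_2=y_3=0$. They are
coordinates on $S$, and $\theta=ab$. Near $c$, the family and the curve are
therefore
\begin{equation}\label{eq:model}
ys+uv=ab,\qquad C=\{y=0,\ u=a,\ v=b\}.
\end{equation}

We take for $H$ the geometric generic fibre. Over the generic point of the
branch $a=0$, the fibre has a single singular point, a node outside $Z$. Let
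$W_a$ be its Milnor fibre, and define $W_b$ likewise. Both map to $W-C$, where
$W$ is the Milnor fibre at $c$.

\emph{Three classes.}
We use coefficients $\ZZ/\ell^\nu$ and trivialize the twists. Let $Q$ be the
affine quadric \eqref{eq:model} over the geometric generic point of $S$. Let
$i_*$ be the Gysin map of the divisor $y=0$, and write $(h)$ for the Kummer
class of a unit $h$. Put
$$\omega_0=i_*(u)\in H^3(Q),\qquad
\omega_1=i_*(u-a),\quad\omega_2=i_*(v-b)\in H^3(Q-C).$$
The class $\omega_0$ generates $H^3(Q)$, because
$(y,u):Q\rightarrow\Aff^2-\{0\}$ is an $\Aff^1$-bundle. By \cite[XV]{SGA7} and
base change, it restricts to a basis of each of $H^3(W)$, $H^3(W_a)$ and
$H^3(W_b)$. We normalize by $\omega_0$ the vanishing cycles of the two
branches. They then define the same linear form on $H^3(H)$, so they are one
and the same element $\delta\in V$.

On $y=0$ we have $u(v-b)=-b(u-a)$, whence
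\begin{equation}\label{eq:omega}
\omega_1=\omega_0+\omega_2.
\end{equation}
The function $u-a$ is a unit in the strict henselization at the node over
$b=0$. So $\omega_1$ vanishes on $W_b$. In the same way, $\omega_2$ vanishes on
$W_a$.

\emph{The monodromy.}
Let $x\in A$. Its residue along $C$ is $1$, and that of $\omega_1$ is a sign
$\epsilon$. Thus $x=\epsilon\omega_1+t\omega_0$ on $W-C$, for some scalar $t$
depending on $x$. By \eqref{eq:omega},
$$x|_{W_b}=t\omega_0,\qquad x|_{W_a}=(t+\epsilon)\omega_0.$$
Now $ab$ vanishes to order one along each branch. By the Picard--Lefschetz
formula, the two inertia groups contain elements $\sigma_a,\sigma_b$,
independent of $x$ and $\nu$, which fix $\delta$ and satisfy
$$\sigma_bx=x+t\delta,\qquad\sigma_ax=x+(t+\epsilon)\delta.$$
Letting $\nu$ grow, we see that $\sigma_a\sigma_b^{-1}$ is the translation of
$A$ by $\epsilon\delta$.
\end{proof}

\subsection{The reduction theorem}

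\begin{num}\label{smoothing}
Let $z$ be a one-cycle on a smooth projective $\FF$-scheme $X$ of dimension
$d\geq4$. We allow extensions of $\FF$ of degree prime to $\ell$; these suffice
for all arguments of general position. Let $\pi$ be the blow-up of a singular
point of the support of $z$. Then $\pi^*z$ is represented by the strict
transform of $z$ plus a multiple of a line in the exceptional divisor. This
line can be chosen disjoint from the strict transform. After finitely many
steps, the pullback of $z$ is represented by a cycle with smooth support $Z$.
By \cite{AK}, $Z$ lies on smooth hypersurface sections of any large degree.
\end{num}

\begin{thm}\label{th:threefold}
Let $X/\FF$ be smooth projective of dimension $d\geq3$, and let
$z\in\CH_1(X)$ satisfy $\cl(z)=0$. There exist a smooth projective threefold
$Y/\FF$, a morphism $g:Y\rightarrow X$ and $y\in\CH_1(Y)$ such that $\cl(y)=0$
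and $g_*y=ez$ with $e$ prime to $\ell$.
\end{thm}
\begin{proof}
We use induction on $d$, the case $d=3$ being trivial. Replacing $\FF$ by the
field of constants of a component, we assume $X$ geometrically connected. We
may extend $\FF$ by a degree prime to $\ell$ and blow up points. So we assume
that $z$ has smooth support $Z$.

Suppose $d\geq5$, and let $H\supset Z$ be a smooth hypersurface section. The
kernel of the Gysin map from $H^{2d-4}(H,\Zl(d-2))$ to $H^{2d-2}(X,\Zl(d-1))$
is a quotient of $H^{2d-3}(X-H,\Zl(d-1))$. This group vanishes, since $X-H$ is
affine over $\FF$ and $2d-3>d+1$. Hence $z$ has trivial class on $H$, and the
induction applies.

Suppose $d=4$. We blow up a rational point outside $Z$, and add to $z$ the
difference of two disjoint lines in the exceptional divisor. Thus we may assume
that some component of $Z$ has multiplicity $1$ in $z$. We use the notations of
\ref{setup}. As $\cl(z)=0$, there is a Galois invariant class
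$\xi\in H^5(\bar X-\bar Z,\Zl(3))$ with residue $z$. The group $\pi_1(B)$ acts
on $A=\gamma^{-1}(\xi)$.

Take a Frobenius element of degree prime to $\ell$. By proposition
\ref{prop:translation}, we can multiply it by an element of $\pi_1(\bar B)$ so
that the product $\sigma$ has the same action on $V$ and fixes a point
$x\in A$. Since $V\otimes\Ql$ has weight $-1$, there is an integer $N$ with
$\ell^NV\subset(\sigma-1)V$.

Let $\varphi$ be close enough to $\sigma$. Then
$\ell^NV\subset(\varphi-1)V$ by Nakayama's lemma, and
$\varphi x-x\in\ell^NV$. So $\varphi$ also has a fixed point in $A$, and its
degree is still prime to $\ell$. By the theorem of Chebotarev, we can take for
$\varphi$ a Frobenius element at a closed point $b\in B$.

Let $Y=H_b$, and let $y$ be the cycle $z_{\kappa(b)}$ on $Y$. By the
Hochschild--Serre spectral sequence, the fixed point lifts to a class in
$H^3(Y-Z_{\kappa(b)},\Zl(2))$. Its residue is $y$, so $\cl(y)=0$. The image of
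$y$ in $\CH_1(X)$ is $\deg(b)\,z$.
\end{proof}

\section{Finite generation}

\subsection{One-cycles}

\begin{num}\label{devissage}
The following reduction will be used twice. Let $X/\FF$ be integral. By
\ref{known}(b), there are a dense open subset $U\subset X$ and finitely many
finite flat covers $U_i\rightarrow U$ with two properties: each $U_i$ is open
in a smooth projective variety, and the greatest common divisor of the degrees
is a power of $p$. Then $\CH_r(U,j)[1/p]$ is a direct factor of
$\bigoplus_i\CH_r(U_i,j)[1/p]$.

By localization and induction on the dimension, finite generation over
$\ZZ[1/p]$ thus passes from smooth projective varieties of dimension at most
$d$ to all schemes of dimension at most $d$. This holds for the group $\CH_1$,
and also for the collection of all higher Chow groups.
\end{num}

\begin{thm}\label{th:onecycles}
Assume \emph{(B$_3$)}.
\begin{enumerate}
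\item For $X/\FF$ smooth projective of dimension $d$, the cycle map
$$\CH_1(X)\otimes\Zl\rightarrow H^{2d-2}(X,\Zl(d-1))$$
is injective.
\item For any $\FF$-scheme $X$, the $\ZZ[1/p]$-module $\CH_1(X)[1/p]$ is
finitely generated.
\end{enumerate}
\end{thm}
\begin{proof}
By \ref{devissage}, we may assume $X$ smooth projective. The case $d\leq2$ is
classical, so let $d\geq3$.

Let $z$ be numerically trivial. By \ref{smoothing}, we may assume that $z$ lies
on a smooth threefold $Y$ obtained by successive hypersurface sections of large
degree. Then $\bar X$ and $\bar Y$ have the same Picard group
\cite[XII]{SGA2}. So $z$ is numerically trivial on $Y$, and it is torsion by
(B$_3$). Thus the quotient of $\CH_1(X)$ by its torsion is the lattice $N_1(X)$
of numerical classes. Pairing with divisors shows that $N_1(X)\otimes\Zl$
injects into cohomology modulo torsion.

Now let $z\in\CH_1(X)\{\ell\}$ with $\cl(z)=0$. Take $Y$ and $y$ as in theorem
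\ref{th:threefold}. The cycle $y$ is torsion by (B$_3$), and its $\ell$-primary
part is zero by \ref{known}(c). Hence $z=0$, which proves (1). The last
assertion of \ref{known}(c) then shows that the prime-to-$p$ torsion of
$\CH_1(X)$ is finite, which proves (2).
\end{proof}

\subsection{Fourfolds}

\begin{thm}\label{th:bass}
Assume \emph{(T)} and \emph{(B)}. Let $X$ be an $\FF$-scheme of dimension at
most $4$. For all $r$ and $j$, the $\ZZ[1/p]$-modules $\CH_r(X,j)[1/p]$ and
$K'_j(X)[1/p]$ are finitely generated.
\end{thm}
\begin{proof}
For the higher Chow groups, we may assume by \ref{devissage} that $X$ is smooth
projective of dimension $d\leq4$. We consider the groups $H^m_M(X,\ZZ(n))$,
which vanish for $m>2n$.

We first recall the argument of Soul\'e. Let $q=\#\FF$. The Frobenius
correspondence $\pi$ acts on these groups by $q^n$ \cite{GL}. By
\ref{semisimple}, it is a central element of a semisimple $\QQ$-algebra. By
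(T), the factor of the rational motive of $X$ on which $\pi=q^n$ is a sum of
Tate motives. So there is a polynomial $P\in\ZZ[t]$ with $P(q^n)\neq0$ such
that $P(\pi)$ factors through a finite sum of copies of $\ZZ(n)[2n]$. Hence
multiplication by $P(q^n)$ on $H^m_M(X,\ZZ(n))$ factors through a lattice. The
torsion of this group has therefore finite exponent, and the quotient by the
torsion is finitely generated.

It remains to see that the subgroup killed by $\ell$ is finite for each
$\ell$. It is a quotient of $H^{m-1}_M(X,\ZZ/\ell(n))$. This is finite for
$m\leq n+2$ by \ref{known}(a), and for $n\geq d$ by \ref{known}(d). The only
case left is $(d,n,m)=(4,3,6)$. The group is then $\CH_1(X)$, and theorem
\ref{th:onecycles} applies.

For $K'$-theory, localization reduces us to smooth schemes. We conclude with
the motivic spectral sequence \cite{FS}, in which only finitely many terms
contribute to a given $K_j$.
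\end{proof}

\section{Weight one over the algebraic closure}

In this section, schemes are over $k$. For $U$ smooth and affine of dimension
$d$, we have $H_i(U,R)=0$ for $i<d$. In particular, $H_d(U,\Lambda)$ is
divisible.

\subsection{Congruences with hyperplane sections}

\begin{num}
Let $X$ be smooth, projective and connected of dimension $d\geq3$, with
function field $K$. We embed it by a large multiple of an ample line bundle, so
that Lefschetz pencils exist and the vanishing cohomology is nonzero. For an
open subset $U\neq\emptyset$, put
$$G(U)=\mathrm{Im}\big(H^d(U,\Lambda(d-1))\rightarrow H^d(K,\Lambda(d-1))\big).$$
By \eqref{eq:kato}, $\rho_d$ is surjective for $(X,\Lambda)$ exactly when
$G(X)=0$.
\end{num}

\begin{prop}\label{prop:congruence}
The group $G(X)$ is finite in each of the following cases:
\begin{enumerate}
\item[(i)] $G(X-H)=G(X)$ for every smooth hyperplane section $H$;
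\item[(ii)] $d=3$, and \emph{(T)} and \emph{(B)} hold.
\end{enumerate}
\end{prop}
\begin{proof}
Descend $X$ and its embedding to a finite field. Let $B$ be the variety of
smooth hyperplane sections $H_b$ over this field. Put $\Gamma=\pi_1(\bar B)$
and $U_b=X-H_b$. By Poincar\'e duality, the Pontryagin dual of $G(X)$ is a
Galois submodule $T\subset H^d(X,\Zl(1))$. We must show that $T\otimes\Ql=0$.

For a closed point $b$, the dual of $G(U_b)$ is a submodule
$T_b\subset H^d_c(U_b,\Zl(1))$. It is stable under the Frobenius $\varphi_b$
and maps onto $T$. Let $E$ be the preimage of $T$ in $H^d_c(U_b,\Zl(1))$. We
obtain an exact sequence of $\pi_1(B)$-modules
$$0\rightarrow W\rightarrow E\rightarrow T\rightarrow0,\qquad
W=H^{d-1}(H_b,\Zl(1))/H^{d-1}(X,\Zl(1)),$$
with $E=W+T_b$ at every closed point. The group $\Gamma$ acts trivially on $T$.
By hard Lefschetz, $W\otimes\Ql$ is the vanishing cohomology.

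\emph{Step 1: an element $\eta\in\Gamma$ which is trivial on $W$ is trivial on
$E\otimes\Ql$.}

In case (i), $T_b\rightarrow T$ is bijective. So every Frobenius element
commutes with some splitting $T\rightarrow E$. By the theorem of Chebotarev and
the compactness of $\Hom(T,E)$, so does $\eta$. The claim follows.

In case (ii), let $v:W\rightarrow\Zl$ be a linear form fixed by $\varphi_b$. By
(T), it is the pairing with a $\Ql$-linear combination of divisors on $H_b$
which are numerically trivial as one-cycles on $X$. Such a divisor $D$ is
torsion in $\CH_1(X)$ by (B). So $D\otimes\Lambda$ lies in the image of the
residue $C_3(U_b,\Lambda)\rightarrow C_2(H_b,\Lambda)$. But $C_3(U_b,\Lambda)$
dies at the generic point, so it is orthogonal to $T_b$. It follows that $v$
vanishes on $W\cap T_b$. Extending it by zero on $T_b$, we obtain:
\begin{enumerate}
\item[$(*)$] every $\varphi_b$-invariant form $W\rightarrow\Zl$ extends to a
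$\varphi_b$-invariant form $E\rightarrow\Zl$.
\end{enumerate}

The group $\pi_1(B)$ acts orthogonally on $W\otimes\Ql$; let $r$ be the
dimension of this space. The action of $\Gamma$ is absolutely irreducible, and
its image is either finite or Zariski dense in the orthogonal group
\cite[\S4.4]{Del}. If it is finite, then so is its normalizer in the orthogonal
group. Frobenius elements close to $\eta$ then fix every form on $W$, and the
claim follows from $(*)$ by compactness.

Otherwise, choose $g\in\Gamma$ of determinant $(-1)^{r-1}$ for which $1$ is a
simple eigenvalue. Let $v$ be a primitive form on $W$ fixed by $g$. Let $g'$ be
$g$ or $g\eta$, and take Frobenius elements tending to $g'$. They eventually
have determinant $(-1)^{r-1}$, which forces them to fix primitive forms on $W$.
A subsequence of these forms tends to a unit multiple of $v$. By $(*)$ and
compactness, $v$ has a $g'$-invariant extension to $E$. Two extensions of $v$
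differ by a form on $T$, which is $\Gamma$-invariant. So every extension of $v$
is fixed by $g$ and by $g\eta$, hence by $\eta$. By irreducibility, the forms
$v$ so obtained span the dual of $W\otimes\Ql$. The claim follows.

\emph{Step 2: $T\otimes\Ql$ is a quotient of $(E\otimes\Ql)^\Gamma$.}

The sheaf $W\otimes\Ql$ is pure, so the Lie algebra of its geometric monodromy
group is semisimple \cite[1.3.9, 3.4.12]{Del}. By step 1, the same is true for
$E\otimes\Ql$. The latter is therefore a semisimple $\Gamma$-module.

\emph{Step 3: $H^d_c(U_b,\Ql)^\Gamma=0$.}

Choose a Lefschetz pencil with base locus $\Sigma$, and let $j$ be the
inclusion in $\PP^1$ of the locus of smooth members. Let
$\mathcal U=\{(x,b)\mid x\notin H_b\}$, with its projection
$f:\mathcal U\rightarrow\PP^1$. The vanishing cycles are nonzero. Hence the
sheaf $H^d(H_b,\Ql)$ is constant on $\PP^1$, and the sheaf $H^{d-1}(H_b,\Ql)$
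is the sum of the constant sheaf $H^{d-1}(X,\Ql)$ and of $j_*(W\otimes\Ql)$
(cf.\ \cite[XVIII]{SGA7}, \cite[3.6.1, \S4.3]{Del}). So
$\mathcal F=R^df_!\Ql$ is an extension of a constant sheaf by
$j_*(W\otimes\Ql)$, and $\mathcal F=j_*j^*\mathcal F$.

The invariants thus inject into $H^0(\PP^1,\mathcal F)$. The fibres of $f$ are
smooth and affine, so $R^if_!\Ql=0$ for $i<d$. Moreover, $\mathcal U$ is an
$\Aff^1$-bundle over $X-\Sigma$. Therefore
$$H^0(\PP^1,\mathcal F)=H^d_c(\mathcal U,\Ql)=H^{d-2}_c(X-\Sigma,\Ql(-1)).$$
This is zero, since $X-\Sigma$ is the union of two smooth affine open subsets.
Steps 2 and 3 give $T\otimes\Ql=0$.
\end{proof}

\subsection{The comparison theorem}

\begin{thm}\label{th:weightone}
Assume \emph{(T)} and \emph{(B)}. Let $X/k$ be smooth projective, and let $R$
be $\Lambda$ or $\ZZ/\ell^\nu$. Then $\KH_a(X,R)=0$ for $a\geq3$. Equivalently,
$\rho_i:C_i(X,R)\rightarrow H_i(X,R)$ is bijective for $i\geq3$ and injective
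for $i=2$.
\end{thm}

The equivalence is \eqref{eq:kato}. By \ref{known}(a), the complexes defining
$\KH$ for the coefficients $\ZZ/\ell^\nu$, $\Lambda$, $\Lambda$ form a short
exact sequence. So it suffices to treat $R=\Lambda$. The proof is by induction
on the dimension, and uses the following lemma.

\begin{lm}\label{lm:affine}
Assume \emph{(T)} and \emph{(B)}. Let $d\geq4$, and suppose the theorem known
in dimension less than $d$. Let $D$ be a strict normal crossing divisor in a
smooth projective $X$ of dimension $d$. There is a smooth ample divisor
$H\subset X$ such that $C_i(D-H,\ZZ/\ell)=0$ for $i\leq d-2$.
\end{lm}
\begin{proof}
We call strata the connected components of the intersections of components of
$D$. Let $Y$ be a stratum of dimension $3$. The group $\CH_1(Y)/\ell$ is finite
by induction. It is generated by smooth curves in general position with respect
to any given finite family of smooth subvarieties (cf.\ \cite{Kle}). Indeed,
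$\CH^2(Y)$ is generated by products of very ample divisors and by second Chern
classes of vector bundles whose sections generate $1$-jets. These classes are
represented by general complete intersections and general degeneracy loci.

Choose such generators for all strata of dimension $3$, pairwise disjoint, and
transversal to the smaller strata. Their union meets a stratum of dimension $n$
in a smooth scheme of dimension less than $n/2$. By \cite{AK}, this union lies
on a smooth ample divisor $H$ which is transversal to all strata.

We use coefficients $\ZZ/\ell$. We claim that $C_i(Y-H)=0$ for $i<n$, for any
stratum $Y$ of dimension $n$. This is trivial for $n\leq2$, and it holds for
$n=3$ by the choice of $H$. Let $n\geq4$ and $Y'=Y\cap H$. By induction and
weak Lefschetz, $C_i(Y')\rightarrow C_i(Y)$ is injective for $i\leq n-2$ and
surjective for $3\leq i\leq n-1$. It is also surjective for $i=2$. Indeed,
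$\rho_2$ is injective for $Y$, and \ref{known}(e) applies to
$H_2(Y',\Zl)=H_2(Y,\Zl)$. The Gysin triangle of $(Y,Y')$ gives the claim.

The lemma follows by Mayer--Vietoris for the components of $D-H$, since an
intersection of $r$ components has dimension $d-r$ and is shifted by $r-1$.
\end{proof}

\begin{proof}[Proof of theorem \ref{th:weightone}]
We assume $X$ connected of dimension $d$, and we use coefficients $\Lambda$.
There is nothing to prove for $d\leq2$. For $d\geq3$, we must show that
$\rho_i$ is injective for $2\leq i\leq d-1$ and surjective for $3\leq i\leq d$.

\emph{The case $d=3$.}
By (B), the quotient of $\CH_1(X)$ by its torsion is the lattice $N_1(X)$. The
module $N_1(X)\otimes\Zl$ injects into $H^4(X,\Zl(2))$ modulo torsion, and its
image is saturated by \ref{known}(e). So $\rho_2$ is injective.

By \ref{known}(e) again, every torsion class of $H^4(X,\Zl(2))$ comes from
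$\CH_1(X)\{\ell\}$. It is therefore the Bockstein of an element in the image of
$\rho_3$. Thus $H_3(X)$ is the sum of this image and of a divisible group. It
follows that $G(X)$ is divisible. It is finite by proposition
\ref{prop:congruence}(ii), hence zero.

\smallskip
From now on, $d\geq4$. Let $H\subset X$ be any smooth ample divisor. By
induction and weak Lefschetz, $\rho_i$ is surjective for $3\leq i\leq d-1$. Let
$$\Delta_H=\ker\big(H_{d-1}(H)\rightarrow H_{d-1}(X)\big).$$
This group is divisible, as a quotient of $H_d(X-H)$. By induction,
$H_{d-1}(H)=C_{d-1}(H)$. Lemma \ref{lm:divisible} then shows that
\begin{equation}\label{eq:delta}
\Delta_H\text{ maps to zero in }C_{d-1}(X).
\end{equation}

\emph{Injectivity for $i\leq d-1$.}
Let $z\in C_i(X)$ with $\rho_i(z)=0$. It vanishes on a dense open subset.
Pullback along an alteration of degree prime to $\ell$ is injective. So by
\ref{known}(b), we may assume that $z$ comes from a strict normal crossing
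divisor $D$. Choose $H$ as in lemma \ref{lm:affine}. Then $C_i(D-H)=0$ for
$i\leq d-2$, and $C_{d-1}(D-H)$ is divisible.

The map $C_{d-1}(D-H)\rightarrow C_{d-1}(X-H)$ is zero by lemma
\ref{lm:divisible}. Indeed, $\rho_{d-1}$ is injective for $D-H$, which has
dimension $d-1$, and $H_{d-1}(X-H)=0$.

In all cases, $z$ vanishes on $X-H$, so it comes from some $y\in C_i(H)$. If
$i\leq d-2$, then $y=0$ by weak Lefschetz and induction. If $i=d-1$, then
$y\in\Delta_H$, and $z=0$ by \eqref{eq:delta}.

\emph{Surjectivity for $i=d$.}
Let $H$ be any smooth hyperplane section. The residue of a class in $H_d(X-H)$
lies in $\Delta_H$. By \eqref{eq:delta}, it is also the residue of an element
of $C_d(X-H)$. So $H_d(X-H)$ is the sum of the images of $H_d(X)$ and
$C_d(X-H)$. The second image dies at the generic point, whence $G(X-H)=G(X)$.
This group is divisible, and it is finite by proposition
\ref{prop:congruence}(i). It is therefore zero.
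\end{proof}

\subsection{Two consequences}

\begin{cor}\label{cor:roitman}
Assume \emph{(T)} and \emph{(B)}. For $X/k$ smooth projective of dimension $d$,
we have
$$\CH_1(X)\{\ell\}\simeq H^{2d-3}(X,\Lambda(d-1)).$$
If $d\geq3$, then $H^d_{nr}(X,\ZZ/\ell^\nu)=0$.
\end{cor}
\begin{proof}
The group $\CH_1(X,1)$ is torsion by \ref{semisimple}, so
$C_3(X,\Lambda)=\CH_1(X)\{\ell\}$. The unramified group is
$\KH_d(X,\ZZ/\ell^\nu)$. Both assertions thus follow from the theorem.
\end{proof}

\begin{cor}\label{cor:generic}
Assume \emph{(T)} and \emph{(B)}. Let $X/k$ be smooth, projective and
connected, with function field $K$. For all $i\geq3$ and $\nu\geq1$, the map
$H^i(X,\Zl)\rightarrow H^i(K,\ZZ/\ell^\nu)$ is zero.
\end{cor}
\begin{proof}
We may assume $i\leq\dim X$. By \ref{known}(a), $H^i(K,\ZZ/\ell^\nu)$ injects
into $H^i(K,\Lambda)$. So it suffices to show that the image $\Delta$ of
$H^i(X,\Ql)$ in $H^i(X,\Lambda)$ dies at the generic point.

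Let $f:Y\rightarrow X$ be a smooth linear section of dimension $i$. By
\ref{semisimple}, there are $g:M(X)\rightarrow M(Y)$ and $N>0$ with
$f_*gf_*=Nf_*$. As $f^*$ is injective on $H^i(X,\Ql)$, we have $g^*f^*=N$ on
this space. Hence $\Delta\subset g^*H^i(Y,\Lambda)$. By the theorem,
$H^i(Y,\Lambda(i-1))$ comes from $H^i_M(Y,\Lambda(i-1))$. So $\Delta$ comes
from $H^i_M(X,\Lambda(i-1))$, and $H^i_M(K,\Lambda(i-1))=0$.
\end{proof}

\end{document}
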